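\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\calR}{\mathcal R}
\newcommand{\calP}{\mathcal P}
\newcommand{\Rmin}{\mathcal R_{\min}}
\newcommand{\Zmin}{Z_{\min}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp bounds on the reproduction number and final size\\ of an epidemic with unknown reciprocal mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an SIR epidemic in a population where contacts are reciprocal and the distribution of the contact rates is known, but nothing is known about who meets whom.
We determine the smallest possible basic reproduction number, for an arbitrary distribution with finite mean.
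This gives the sharp bounds for next-generation matrices in detailed balance with prescribed row or column sums, a question raised by Bizzotto, Ball and Britton.
Our main result is a formula for the smallest possible final size.
The minimum is attained by arranging as many of the least active individuals as possible into a community that cannot sustain an outbreak, and by separating all the others according to their contact rate.
The same formula gives the least proportion of vertices in large components of a random graph with independent edges and given expected degrees.
For finitely many contact rates, the largest final size and the extreme attack rates of each class are characterized by a duality formula.
The largest final size is computed explicitly when no contact rate exceeds $2\ln2$.
\end{abstract}

\section{Introduction}

Contact surveys record how many contacts people have, but they say little about whether the most active individuals meet each other or meet the least active ones.
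This missing information has a large effect on the outcome of an epidemic, see Refs.~\cite{BB,GAM,Newman}.
We ask here which conclusions remain valid for every way of filling it in.

We first describe the model.
Individuals have a type $x\in\Omega$, distributed according to a probability measure $\pi$.
During an infectious period, an individual of type $x$ makes on average $k(x,dy)$ infectious contacts with individuals of type in $dy$.
With $Kf(x)=\int_\Omega f(y)\,k(x,dy)$, the proportions of susceptible and infected individuals of each type obey
\begin{subequations}\label{eq:SIR}
\begin{gather}
\partial_tS=-S\,(KI+\eps e^{-t}),\qquad S(0,x)=1,\\
\partial_tI=S\,(KI+\eps e^{-t})-I,\qquad I(0,x)=0,
\end{gather}
\end{subequations}
where $\eps>0$ measures the external infection that starts the outbreak.
Integrating in time shows that the attack rate $\tau(x)=1-S(\infty,x)$ solves the \emph{final size equation}
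\begin{equation}\label{eq:FS}
\tau=1-\exp(-\eps-K\tau).
\end{equation}
The \emph{final size} $Z$ is the limit of $\int\tau\,d\pi$ as $\eps\to0$.
The \emph{basic reproduction number} $\calR_0$ is the spectral radius of $K$, see Ref.~\cite{DHM}.
Every contact involves two people, so we assume that the measure $\pi(dx)k(x,dy)$ is symmetric.
This property is called reciprocity, or detailed balance.
The only quantity regarded as known is the distribution $\mu$ of the \emph{contact rate} $r(x)=k(x,\Omega)$.

When everybody has the same contact rate $r$, the way people mix is irrelevant.
As in Ref.~\cite{KM}, one then has $\calR_0=r$ and $Z=z(r)$, where
\begin{equation}\label{eq:z}
z(r)\ \text{ is the largest root of }\ z=1-e^{-rz}.
\end{equation}
As soon as two contact rates are present, $\calR_0$ and $Z$ in general depend on $k$.

This dependence has been studied in several settings.
Assortative and disassortative mixing were compared in Ref.~\cite{GAM} for sexually transmitted infections, and in Refs.~\cite{GDM,Newman} for percolation on networks.
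Ref.~\cite{BPV} showed that degree correlations cannot restore an epidemic threshold when the degrees have infinite variance.
Ref.~\cite{BJR} identified $Z$ with the size of the giant component of an inhomogeneous random graph, in which $r$ is the expected degree.
Relations between $Z$ and $\calR_0$ were obtained in Ref.~\cite{Andreasen}.
The bound $\calR_0\ge(\int r^2d\mu)^{1/2}$ goes back to Ref.~\cite{Hofmeister} in the case of graphs.

The closest work is that of Bizzotto, Ball and Britton \cite{BBB}.
They seek the best bounds on $\calR_0$ and on the final outcome when only the row sums, or the column sums, of a next-generation matrix are known.
Without reciprocity they obtain sharp bounds.
With reciprocity, their bounds on $\calR_0$ are not sharp in general, and the final size is treated for two types.
The difficulty is that the rows of the matrix can no longer be optimized one at a time, while $Z$ is neither convex nor concave in $k$.

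Our purpose is to treat the reciprocal case with any number of types.
We find the minimum of $\calR_0$ and the minimum of $Z$ for every distribution $\mu$ with finite mean, together with patterns that attain them.
The first problem is solved by rearrangement, and its dual variables are then used to solve the second.
We also characterize the maximum of $Z$ when there are finitely many contact rates.

The paper is organized as follows.
Section~\ref{sec:main} contains the assumptions and Theorems~\ref{th:R} to \ref{th:up}.
The lower bounds are proved in Section~\ref{sec:low} and the upper bounds in Section~\ref{sec:up}.
Section~\ref{sec:ex} evaluates the formulas on examples, including power laws.

\section{Assumptions and main results}\label{sec:main}

Throughout, $\mu$ is a probability measure on $(0,\infty)$ such that
\begin{equation}\label{eq:hyp}
D:=\int r\,d\mu(r)<\infty.
\end{equation}

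\begin{definition}
A \emph{mixing pattern} is a standard Borel probability space $(\Omega,\pi)$ together with a nonnegative kernel $k$ such that the measure $\gamma(dx,dy):=\pi(dx)k(x,dy)$ is symmetric.
We denote by $\calP(\mu)$ the class of patterns for which $r(x)=k(x,\Omega)$ has law $\mu$ under $\pi$.
\end{definition}

A pattern may equally be specified by a symmetric measure $\gamma$ with marginal $r\pi$.
Its reproduction number is the least $\calR_0\in(0,\infty]$ such that
\begin{equation}\label{eq:R0}
\iint f(x)f(y)\,d\gamma\le\calR_0\int f^2\,d\pi\qquad\text{for all bounded measurable }f\ge0.
\end{equation}
When finite, this is the spectral radius of the self-adjoint operator $K$ on $L^2(\pi)$.
For $\eps\ge0$ we write $\tau_\eps$ for the largest solution of \eqref{eq:FS} with values in $[0,1)$.
By Lemma~\ref{lem:FS} below it exists, it is the only solution when $\eps>0$, and $Z=\int\tau_0\,d\pi$.

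We call a pattern \emph{simple} if the type of an individual is its contact rate, that is, $(\Omega,\pi)=((0,\infty),\mu)$ and $r(x)=x$.
An example is the \emph{segregated} pattern $k(r,\cdot)=r\delta_r$, for which $\tau_0=z(r)$.

\paragraph{The basic reproduction number.}
Let $\varrho:(0,D)\to(0,\infty)$ be the nondecreasing left-continuous function that maps Lebesgue measure to $r\,\mu(dr)$.
It lists all contacts in increasing order of the contact rate of the person who makes them.
We set
\begin{equation}\label{eq:Rmin}
\Rmin(\mu):=\sup_{\xi}\ \frac{\displaystyle\int_0^D\xi(s)\,\xi(D-s)\,ds}{\displaystyle\int_0^D\frac{\xi(s)^2}{\varrho(s)}\,ds},
\end{equation}
where $\xi\not\equiv0$ ranges over the bounded, nonnegative, nondecreasing functions on $(0,D)$.
This definition makes sense for measures of any finite mass, and is unchanged when $\mu$ is multiplied by a positive constant.

\begin{theorem}\label{th:R}
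Assume \eqref{eq:hyp}. Then
\[
\min_{\calP(\mu)}\calR_0=\Rmin(\mu),\qquad \max_{\calP(\mu)}\calR_0=\sup(\operatorname{supp}\mu),
\]
and both values are attained by simple patterns.
\end{theorem}

For $N$ classes with sizes $\pi_i$ and contact rates $r_1<\dots<r_N$, the formula becomes
\begin{equation}\label{eq:Rfinite}
\Rmin=\max\Big\{\sum_{i,j}\ell_{ij}\,\xi_i\xi_j\ :\ 0\le\xi_1\le\dots\le\xi_N,\ \sum_i\pi_i\xi_i^2=1\Big\},
\end{equation}
where $\ell_{ij}$ is the length of $\{s:\varrho(s)=r_i,\ \varrho(D-s)=r_j\}$.
In the variables $\xi_i^2$ this is the maximization of a concave function over a simplex.

Theorem~\ref{th:R} thus gives the sharp bounds on the spectral radius of a nonnegative matrix $M$ with $\pi_iM_{ij}=\pi_jM_{ji}$ and row sums $r_i$.
Classes with equal row sums are merged, and share their contacts in proportion to their sizes.
If the column sums $c_j$ are prescribed instead, the transpose of $M$ is in detailed balance with the weights $1/\pi_j$, and the theorem applies to $\sum_j\pi_j^{-1}\delta_{c_j}$.

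\paragraph{The smallest final size.}
Let $q:(0,1)\to(0,\infty)$ be the quantile function of $\mu$.
For $0<\alpha\le1$, let $\mu_\alpha$ be the image under $q$ of Lebesgue measure on $(0,\alpha)$.
It describes the fraction $\alpha$ of the population with the lowest contact rates.
With the convention $\sup\emptyset=0$, put
\[
\alpha_*:=\sup\{\alpha\in(0,1]:\ \Rmin(\mu_\alpha)\le1\}.
\]
Our main result is the following.

\begin{theorem}\label{th:Z}
Assume \eqref{eq:hyp}. Then
\begin{equation}\label{eq:Zmin}
\min_{\calP(\mu)}Z=\Zmin(\mu):=\int_{\alpha_*}^1z\big(q(\alpha)\big)\,d\alpha.
\end{equation}
The minimum is attained when the individuals of $\mu_{\alpha_*}$ meet only each other, according to a pattern that minimizes their reproduction number, and all the others are segregated.
\end{theorem}

If $r\ge1$ almost everywhere, \eqref{eq:Zmin} says that the segregated pattern has the smallest final size, although it has the largest reproduction number.
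In general the optimal pattern is simple, except that one class is divided in two when $\alpha_*$ falls inside an atom of $\mu$.
Section~\ref{sec:split} shows that this division cannot always be avoided.

Theorem~\ref{th:Z} has a counterpart for finite graphs.
The criterion of Ref.~\cite{MR} concerns a typical graph with given degrees, whereas the next statement holds for every arrangement of the edge probabilities.
It covers bond percolation with a small parameter on an arbitrary graph.

\begin{corollary}\label{cor:graph}
Let $G_n$ be a random graph on $n$ vertices whose edges are present independently, with probabilities $p_{ij}\le\eta_n$, where $\eta_n\to0$.
Assume that the expected degrees $\sum_jp_{ij}$ are positive and that their empirical distribution converges weakly to a measure $\mu$ satisfying \eqref{eq:hyp}.
Let $N_L$ be the number of vertices in components with at least $L$ vertices. Then
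\[
\liminf_{n\to\infty}\frac{\mathbb E N_L}{n}\ge\Zmin(\mu)\qquad\text{for every }L.
\]
For every finitely supported $\mu$, the right-hand side cannot be increased.
\end{corollary}

\paragraph{The largest final size and the attack rate of each class.}
Let $\mathcal H$ be the set of bounded Borel functions $h:[0,1]^2\to\mathbb R$ that are concave in the second variable and satisfy $h(s,t)+h(t,s)\ge0$.

\begin{theorem}\label{th:dual}
Let $\mu=\sum_{i=1}^N\pi_i\delta_{r_i}$, let $w$ be a real function on $\{r_1,\dots,r_N\}$, and let $\eps>0$.
With $T_i(m)=1-e^{-\eps-r_im}$, we have
\begin{equation}\label{eq:dual}
\max_{\calP(\mu)}\int w(r)\,\tau_\eps\,d\pi
=\inf_{h\in\mathcal H}\ \sum_{i=1}^N\pi_i\sup_{0\le m\le1}\Big[w(r_i)T_i(m)+r_i\,h\big(T_i(m),m\big)\Big].
\end{equation}
Moreover, this value differs from $\sup_{\calP(\mu)}\int w(r)\tau_0\,d\pi$ by at most $\sqrt{2\eps}\,\max|w|$.
\end{theorem}

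The choice $w=1$ gives the largest final size.
The choices $w=\pm\mathbf 1_{\{r_i\}}$ give the sharp bounds on the attack rate of class $i$.
For moderate contact rates the largest final size has a closed form.

\begin{theorem}\label{th:up}
Assume \eqref{eq:hyp} and $\mu((1,\infty))>0$, and set $\sigma_b(r)=\big(1-\frac1{r+b}\big)_+$.
There is a unique $b>0$ such that
\begin{equation}\label{eq:b}
\int\big[\ln(1-\sigma_b(r))+r\sigma_b(r)\big]\,d\mu(r)=0,
\end{equation}
and every pattern in $\calP(\mu)$ satisfies $Z\le\int\sigma_b\,d\mu$.
If $\mu$ is carried by $(0,2\ln2]$, equality is attained by a simple pattern.
\end{theorem}

\paragraph{The most disassortative pattern is not optimal.}
One might expect $\calR_0$ to be smallest when the contact of rank $s$ is paired with the contact of rank $D-s$.
This is false.
Take four classes with contact rates $2,3,4,12$ and sizes proportional to $6,4,3,1$, so that each class makes a quarter of all contacts.
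This pairing joins the rates $2$ and $12$, and the rates $3$ and $4$, which gives $\calR_0=\sqrt{24}\approx4.899$.
We show in Section~\ref{sec:hub} that $\Rmin=\frac{12}{13}(1+\sqrt{14})\approx4.377$.
The bound of Ref.~\cite{Hofmeister} is $\sqrt{18}\approx4.243$, so it is not attained either.

\section{Lower bounds for general contact distributions}\label{sec:low}

Section~\ref{sec:FS} collects the facts we need about equation \eqref{eq:FS}.
Theorem~\ref{th:R} is proved in Section~\ref{sec:R}.
Section~\ref{sec:pot} introduces the dual variables of that problem, which are used in Section~\ref{sec:Z} to prove Theorem~\ref{th:Z}.
Random graphs are treated in Section~\ref{sec:graph}.

\subsection{The final size equation}\label{sec:FS}

For $0\le t<1$ we write
\[
u(t)=-\ln(1-t),\qquad \Phi(t)=\frac{u(t)}t=\sum_{n\ge0}\frac{t^n}{n+1},
\]
so that \eqref{eq:FS} reads $u(\tau)=\eps+K\tau$.
The function $\Phi$ is an increasing, strictly convex bijection from $[0,1)$ onto $[1,\infty)$, with $\Phi'\ge1/2$.
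Its inverse is the function $z$ of \eqref{eq:z}, which is therefore concave on $[1,\infty)$, while $z=0$ on $(0,1]$.
We also use that
\begin{equation}\label{eq:logmean}
\frac1{\Phi(t)}=\int_0^1(1-t)^s\,ds\quad\text{ is strictly concave in }t.
\end{equation}
Finally, for measurable $v>0$ and $f\ge0$, the arithmetic-geometric mean inequality and the symmetry of $\gamma$ give the Schur test
\begin{equation}\label{eq:schur}
\iint f(x)f(y)\,d\gamma\le\iint f(x)^2\,\frac{v(y)}{v(x)}\,d\gamma=\int f^2\,\frac{Kv}{v}\,d\pi .
\end{equation}

For bounded positive kernels, Ref.~\cite{ABNPV} obtains the largest solution of the final size equation by monotone iteration, and its uniqueness from a spectral bound at the final state.
We follow that scheme, with \eqref{eq:schur} as the spectral bound, because our kernels may be singular and reducible.

\begin{lemma}\label{lem:FS}
Assume \eqref{eq:hyp} and fix a pattern in $\calP(\mu)$.
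For each $\eps\ge0$, equation \eqref{eq:FS} has a largest solution $\tau_\eps$, and $\tau_\eps$ decreases to $\tau_0$ as $\eps\downarrow0$.
For $\eps>0$ the solution is unique, and
\begin{equation}\label{eq:sqrt}
\int(\tau_\eps-\tau_0)\,d\pi\le\sqrt{2\eps}.
\end{equation}
If $\calR_0\le1$, then $\tau_0=0$.
\end{lemma}

\begin{proof}
Functions are identified when they agree $\pi$-a.e., which is compatible with $K$ because $\gamma$ is symmetric.
The iterates of $f\mapsto1-\exp(-\eps-Kf)$ started from $f=1$ decrease, depend monotonically on $\eps$, and stay above every solution.
Since $K1=r$ is finite, they converge to a solution $\tau_\eps$.
The limit of $\tau_\eps$ as $\eps\downarrow0$ is a solution for $\eps=0$ that lies above $\tau_0$, hence equals $\tau_0$.

Let $0<\eps'\le\eps$, let $v$ be any solution for $\eps'$, and put $d=\tau_\eps-v\ge0$.
Then $v\ge1-e^{-\eps'}$ and $Kv\le\Phi(v)v$, so \eqref{eq:schur} gives $\int d\,Kd\,d\pi\le\int\Phi(v)d^2\,d\pi$.
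These integrals are finite because $u(v)\le\eps'+r$.
On the other hand,
\[
Kd-\Phi(v)d=\tau_\eps\big(\Phi(\tau_\eps)-\Phi(v)\big)-(\eps-\eps')\ge\tfrac12d^2-(\eps-\eps').
\]
Thus $\int d^3\,d\pi\le2(\eps-\eps')\int d\,d\pi$, and Jensen's inequality yields $\int d\,d\pi\le\sqrt{2(\eps-\eps')}$.
Taking $\eps'=\eps$ proves uniqueness, and letting $\eps'\to0$ proves \eqref{eq:sqrt}.

If $\calR_0\le1$, then $\int\tau_0u(\tau_0)\,d\pi=\int\tau_0K\tau_0\,d\pi\le\int\tau_0^2\,d\pi$.
As $u(t)>t$ for $t>0$, this forces $\tau_0=0$.
\end{proof}

\subsection{Rearrangement of the contacts -- Proof of Theorem \ref{th:R}}\label{sec:R}

We use two classical results.
The first is the rearrangement inequality \cite{HLP}: if $U,V\ge0$ are defined on a space of total mass $D$ and have nondecreasing rearrangements $U^*,V^*$ on $(0,D)$, then
\begin{equation}\label{eq:HL}
\int UV\ge\int_0^DU^*(s)V^*(D-s)\,ds.
\end{equation}
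The second is the minimax theorem \cite{Fan}: if $X$ is compact and convex, $Y$ is convex, and $\mathcal L:X\times Y\to\mathbb R$ is continuous and affine in the first variable and concave in the second, then $\min_X\sup_Y\mathcal L=\sup_Y\min_X\mathcal L$.

\paragraph{\it Step 1. Every pattern satisfies $\calR_0\ge\Rmin(\mu)$.}
Let $\xi$ be as in \eqref{eq:Rmin} and let $U$ be uniform on $(0,D)$.
Define $\bar\xi$ by $\bar\xi(\varrho(U))=\mathbb E[\xi(U)\mid\varrho(U)]$, and put $f=\bar\xi\circ r$.
By Jensen's inequality,
\[
\int f^2\,d\pi=\int_0^D\frac{\bar\xi(\varrho(s))^2}{\varrho(s)}\,ds\le\int_0^D\frac{\xi(s)^2}{\varrho(s)}\,ds.
\]
Draw $(x,y)$ from $\gamma/D$.
Then draw $U_1$ and $U_2$ independently from the conditional laws of $U$ given $\varrho(U)=r(x)$ and $\varrho(U)=r(y)$.
Each of $U_1,U_2$ is uniform on $(0,D)$, so \eqref{eq:HL} gives
\[
\iint f(x)f(y)\,d\gamma=D\,\mathbb E[\xi(U_1)\xi(U_2)]\ge\int_0^D\xi(s)\xi(D-s)\,ds.
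\]
Together with \eqref{eq:R0}, this proves $\calR_0\ge\Rmin(\mu)$.

The two inequalities apply in particular when $\gamma$ is the image of Lebesgue measure under $s\mapsto(\varrho(s),\varrho(D-s))$.
They then show that replacing $\xi$ by the nondecreasing function $\bar\xi\circ\varrho$ does not decrease the quotient in \eqref{eq:Rmin}.
This justifies \eqref{eq:Rfinite}.

\paragraph{\it Step 2. The bound is attained.}
We may assume that $R:=\Rmin(\mu)$ is finite.
Let $\nu=r\mu$, and let $X$ be the set of symmetric measures on $(0,\infty)^2$ with marginal $\nu$.
It is convex and weakly compact.
Let $Y$ be the set of bounded continuous functions $g\ge0$ on $(0,\infty)$, and define
\[
\mathcal L(\gamma,g)=\iint\sqrt{g(r)g(r')}\,d\gamma-R\int g\,d\mu.
\]
This function is continuous and affine in $\gamma$, and concave in $g$.

Fix $g=f^2\in Y$ with $f\ge0$.
Let $\xi$ be the nondecreasing rearrangement of $f$ with respect to $\nu$, and let $\nu_t$ be the conditional law of $\nu/D$ given $f=t$.
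The measure $\gamma=\int_0^D\nu_{\xi(s)}\otimes\nu_{\xi(D-s)}\,ds$ belongs to $X$, and
\[
\iint f(r)f(r')\,d\gamma=\int_0^D\xi(s)\xi(D-s)\,ds\le R\int_0^D\frac{\xi^2}{\varrho}\,ds\le R\int\frac{f^2}{r}\,d\nu=R\int g\,d\mu.
\]
The last inequality is \eqref{eq:HL} for $f^2$ and $1/r$.
Hence $\min_X\mathcal L(\cdot,g)\le0$ for every $g$.
The minimax theorem provides a single $\gamma\in X$ such that $\mathcal L(\gamma,g)\le0$ for all $g\in Y$.

Every bounded measurable $f\ge0$ is the $\mu$-a.e.\ limit of a uniformly bounded sequence of nonnegative continuous functions.
By dominated convergence, the simple pattern defined by $\gamma$ therefore has $\calR_0\le R$.

\paragraph{\it Step 3. The maximum.}
Inequality \eqref{eq:schur} with $v=1$ gives $\calR_0\le\sup(\operatorname{supp}\mu)$, and the segregated pattern attains this value.
Theorem~\ref{th:R} is proved.

\subsection{Potentials}\label{sec:pot}

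The next notion expresses the condition $\Rmin>1$ through inequalities that are linear in $\mu$.

\begin{definition}\label{def:pot}
A \emph{potential} is a continuous concave function $\varphi$ on a compact interval $J\subset[0,\infty)$ containing $1$, such that
\begin{equation}\label{eq:pot}
\varphi(1)=\tfrac12,\qquad\varphi(\xi)+\varphi(\xi')\le\xi\xi'\quad\text{for all }\xi,\xi'\in J.
\end{equation}
For $r\ge0$ and $F>0$ we associate with it
\[
C(r,F)=\max_{\xi\in J}\big(2r\varphi(\xi)-F\xi^2\big),\qquad c(r)=C(r,1).
\]
\end{definition}

The function $c$ is convex and continuous.
Taking $\xi=1$, and using $2\varphi(\xi)\le\xi^2$, we find
\begin{equation}\label{eq:cbasic}
C(r,F)\ge r-F,\qquad c(1)=0,\qquad c\le0\ \text{ on }[0,1].
\end{equation}
The following lemma is an instance of Kantorovich duality on the line.
Its proof is given in Appendix~\ref{app}.

\begin{lemma}\label{lem:exist}
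If $\Rmin(\mu_\alpha)>1$, there is a potential such that $\int c\,d\mu_\alpha>0$.
\end{lemma}

Reciprocity enters the proof of Theorem~\ref{th:Z} through the next inequality.
It refines \eqref{eq:schur} by allowing a weight that decreases with the attack rate.

\begin{lemma}\label{lem:weight}
Fix a pattern in $\calP(\mu)$, a potential, and a nonincreasing function $\Lambda:[0,1)\to[0,\infty)$.
Then for every $\eps>0$,
\[
\int\Lambda(\tau_\eps)\,C\big(r,\Phi(\tau_\eps)\big)\,d\pi\le0.
\]
\end{lemma}

\begin{proof}
Write $\tau=\tau_\eps$.
It is bounded away from $0$, and $\Phi(\tau)$ is integrable.
Let $\xi(x)$ be the maximizer in the definition of $C(r(x),\Phi(\tau(x)))$.
It is unique by strict concavity, hence measurable in $x$.
Since $\Phi(\tau)\ge K\tau/\tau$, the integral is at most
\[
\iint\Lambda(\tau(x))\,G(x,y)\,d\gamma,\qquad G(x,y):=2\varphi(\xi(x))-\xi(x)^2\,\frac{\tau(y)}{\tau(x)}.
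\]
The function $G$ is bounded.
By \eqref{eq:pot} and the arithmetic-geometric mean inequality, $G(x,y)+G(y,x)\le0$.

Suppose that $\tau(x)\le\tau(y)$.
Then also $G(x,y)\le2\varphi(\xi(x))-\xi(x)^2\le0$.
Writing $\Lambda_x=\Lambda(\tau(x))$, so that $\Lambda_x\ge\Lambda_y\ge0$, we obtain
\[
\Lambda_xG(x,y)+\Lambda_yG(y,x)=(\Lambda_x-\Lambda_y)\,G(x,y)+\Lambda_y\big(G(x,y)+G(y,x)\big)\le0.
\]
The left-hand side is symmetric in $(x,y)$, so it is nonpositive everywhere.
Integrating against the symmetric measure $\gamma$ gives the result.
\end{proof}

\subsection{The smallest final size -- Proof of Theorem \ref{th:Z}}\label{sec:Z}

\paragraph{\it Step 1. Construction of the optimal pattern.}
Let $D_\alpha=\int r\,d\mu_\alpha$.
The function $\varrho$ associated with $\mu_\alpha$ is the restriction to $(0,D_\alpha)$ of the one associated with $\mu$.
After rescaling to the unit interval,
\[
\Rmin(\mu_\alpha)=\sup_\xi\ \int_0^1\xi(s)\xi(1-s)\,ds\ \Big/\int_0^1\frac{\xi(s)^2}{\varrho(D_\alpha s)}\,ds.
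\]
Each quotient is nondecreasing and left-continuous in $\alpha$, hence so is $\Rmin(\mu_\alpha)$.
It follows that $\Rmin(\mu_\alpha)\le1$ if and only if $\alpha\le\alpha_*$.

If $\alpha_*>0$, Theorem~\ref{th:R} provides a pattern for the subpopulation $\mu_{\alpha_*}$ with $\calR_0\le1$.
Its attack rate vanishes by Lemma~\ref{lem:FS}.
The rest of the population, once segregated, has attack rate $z(r)$.
The resulting pattern has $Z=\Zmin(\mu)$.

\paragraph{\it Step 2. A family of lower bounds.}
Fix a potential and a number $\lambda>0$, and choose the nonincreasing weight
\[
\Lambda(t)=\min\Big(\lambda,\frac1{\Phi'(t)}\Big).
\]
We rely on the following pointwise inequality.

\begin{lemma}\label{lem:point}
For all $r>0$ and $0\le t<1$,
\begin{equation}\label{eq:point}
t+\Lambda(t)\,C\big(r,\Phi(t)\big)\ge\min\big(\lambda c(r),\,z(r)\big).
\end{equation}
The inequality is strict unless $t=0$ or $t=z(r)$.
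\end{lemma}

Take $t=\tau_\eps(x)$ and $r=r(x)$ in \eqref{eq:point}, integrate, and apply Lemma~\ref{lem:weight}.
Letting $\eps\to0$, we find that every pattern in $\calP(\mu)$ satisfies
\begin{equation}\label{eq:family}
Z\ge\int\min(\lambda c,z)\,d\mu.
\end{equation}

\paragraph{\it Step 3. Choice of the potential.}
If $\alpha_*=1$ there is nothing left to prove.
Otherwise let $\alpha_*<\alpha<1$, and take the potential given by Lemma~\ref{lem:exist}.
The measure $\mu_\alpha$ is carried by $(0,q(\alpha)]$, and $\mu-\mu_\alpha$ by $[q(\alpha),\infty)$.
Since $\int c\,d\mu_\alpha>0$, the relations \eqref{eq:cbasic} imply $q(\alpha)>1$ and $c(q(\alpha))>0$.
We set
\[
\lambda=\frac{z(q(\alpha))}{c(q(\alpha))}.
\]
The function $\lambda c-z$ is nonpositive on $(0,1]$, convex on $[1,\infty)$, and zero at $1$ and at $q(\alpha)$.
It is therefore nonpositive up to $q(\alpha)$ and nonnegative beyond.
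Inequality \eqref{eq:family} becomes
\[
Z\ge\lambda\int c\,d\mu_\alpha+\int z\,d(\mu-\mu_\alpha)\ge\int_\alpha^1z(q(s))\,ds.
\]
Letting $\alpha\downarrow\alpha_*$ gives $Z\ge\Zmin(\mu)$.
Theorem~\ref{th:Z} follows once Lemma~\ref{lem:point} is established.

\begin{proof}[Proof of Lemma \ref{lem:point}]
Write $F=\Phi(t)\ge1$.
By strict convexity of $\Phi$,
\begin{equation}\label{eq:tangent}
t+\frac{\Phi(s)-F}{\Phi'(t)}\ge s\qquad\text{for }0\le s<1,
\end{equation}
with equality only for $s=t$.
We distinguish three cases.

Suppose first that $r\le1$.
For $\xi>1$ we have $2r\varphi(\xi)-\xi^2\le(r-1)\xi^2\le r-1$, and $r-1$ is the value at $\xi=1$.
So the maximum defining $c(r)$ is reached at some $\xi\le1$, which gives $C(r,F)\ge c(r)+1-F$.
Both $c(r)$ and $1-F$ are nonpositive, and therefore
\[
t+\Lambda(t)C(r,F)\ge\lambda c(r)+t+\frac{1-F}{\Phi'(t)}\ge\lambda c(r)
\]
by \eqref{eq:tangent} with $s=0$.
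The last inequality is strict if $t>0$.

Suppose next that $r>1$, and that either $F\ge r$ or $\Lambda(t)=1/\Phi'(t)$.
Then
\[
\Lambda(t)C(r,F)\ge\Lambda(t)(r-F)\ge\frac{r-F}{\Phi'(t)}.
\]
By \eqref{eq:tangent} with $s=z(r)$, the left-hand side of \eqref{eq:point} is at least $z(r)$, strictly so if $t\ne z(r)$.

In the remaining case, $1\le F<r$ and $\Lambda(t)=\lambda$.
Define $\theta\in(0,1]$ by
\[
\frac1F=\theta+\frac{1-\theta}{r}=\frac{\theta}{\Phi(0)}+\frac{1-\theta}{\Phi(z(r))}.
\]
By \eqref{eq:logmean} we have $1/\Phi(t)\le1/\Phi((1-\theta)z(r))$, that is,
\begin{equation}\label{eq:t}
t\ge(1-\theta)z(r).
\end{equation}
This is strict unless $\theta=1$, which means $t=0$.
Let $\xi$ be the maximizer for $c(r)$, and put $\xi'=\theta\xi+1-\theta\in J$.
The Cauchy--Schwarz inequality gives
\[
\xi'^2\le\big(\theta\xi^2+(1-\theta)r\big)\Big(\theta+\frac{1-\theta}r\Big)=\frac{\theta\xi^2+(1-\theta)r}{F}.
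\]
Concavity of $\varphi$ gives $2r\varphi(\xi')\ge2r\theta\varphi(\xi)+(1-\theta)r$.
Hence
\[
C(r,F)\ge2r\varphi(\xi')-F\xi'^2\ge\theta\,c(r).
\]
Together with \eqref{eq:t}, this bounds the left-hand side of \eqref{eq:point} from below by $(1-\theta)z(r)+\theta\lambda c(r)$, and the lemma is proved.
\end{proof}

\subsection{Random graphs -- Proof of Corollary \ref{cor:graph}}\label{sec:graph}

The matrix $(p_{ij})$ is a mixing pattern on $\{1,\dots,n\}$ with the uniform measure.
Its attack rate $\tau_0(i)$ is the survival probability, starting from type $i$, of the branching process in which an individual of type $j$ has a Poisson number of children of type $l$ with mean $p_{jl}$.
Indeed, the iterates in the proof of Lemma~\ref{lem:FS} are the probabilities of reaching the successive generations.

We generate this process one parent at a time.
A parent of type $j$ produces children of type $l$ at rate $p_{jl}$ during one unit of time, and we stop at extinction or when $L$ individuals have appeared.
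This takes time at most $L$.
Meanwhile, children of a type that has already appeared are born at rate at most $L\eta_n$, so one of them occurs with probability at most $L^2\eta_n$.
Discarding such children gives the exploration of the component of $i$ in the graph with edge probabilities $1-e^{-p_{jl}}\le p_{jl}$.
Consequently
\[
\frac{\mathbb EN_L}n\ge\frac1n\sum_i\tau_0(i)-L^2\eta_n.
\]

We now apply \eqref{eq:family} to this pattern, with the potential and the number $\lambda$ chosen for $\mu$ in Step~3 above.
The function $\min(\lambda c,z)$ is bounded and continuous on $[0,\infty)$, so we may let $n\to\infty$ and then $\alpha\downarrow\alpha_*$.
This proves the inequality.

If $\mu$ has finite support, the optimal pattern has finitely many types.
Give asymptotically a proportion $\pi(x)$ of the vertices the type $x$, and join vertices of types $x$ and $y$ with probability $\gamma(x,y)/(n\pi(x)\pi(y))$.
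By Ref.~\cite[Section 9]{BJR}, $N_L/n$ converges in probability to the probability that the associated branching process has at least $L$ individuals.
This probability decreases to $\Zmin(\mu)$ as $L\to\infty$, which completes the proof.

\section{Upper bounds on the final size}\label{sec:up}

\subsection{Duality -- Proof of Theorem \ref{th:dual}}

We include the attack rate in the type of an individual, which makes the problem linear in $\gamma$.
The duality argument is of the kind used for martingale couplings in Ref.~\cite{Strassen} and for symmetric transport in Ref.~\cite{GM}.
We denote by $W(h)$ the sum on the right-hand side of \eqref{eq:dual}.

\paragraph{\it Step 1. Each $h$ gives an upper bound.}
Fix a pattern, and put $\tau=\tau_\eps$ and $m=K\tau/r\in[0,1]$.
Then $\tau=T_i(m)$ on $\{r=r_i\}$.
For $h\in\mathcal H$, Jensen's inequality and symmetry give
\[
\int r\,h(\tau,m)\,d\pi\ge\iint h\big(\tau(x),\tau(y)\big)\,d\gamma\ge0.
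\]
Thus $\int w(r)\tau\,d\pi\le\int[w(r)\tau+rh(\tau,m)]\,d\pi\le W(h)$.

\paragraph{\it Step 2. The linear problem.}
Let $\Omega=\{1,\dots,N\}\times[0,1]$.
For $x=(i,m)$, write $r(x)=r_i$ and $T(x)=T_i(m)$.
Let $X$ be the compact convex set of symmetric nonnegative measures of mass $D$ on $\Omega^2$.
For $a\in\mathbb R^N$ and a continuous function $p$ on $\Omega$, set
\[
g(x,t)=\frac{a_i-w(r_i)T(x)}{r_i}+p(x)(m-t),\qquad
\mathcal L(\gamma;a,p)=\sum_i\pi_ia_i-\iint g\big(x,T(y)\big)\,d\gamma.
\]
The minimax theorem, applied to $-\mathcal L$, gives
\[
V:=\max_{\gamma\in X}\inf_{a,p}\mathcal L=\inf_{a,p}\max_{\gamma\in X}\mathcal L.
\]

For a given $\gamma$, the infimum over $(a,p)$ is $-\infty$ unless two conditions hold.
The marginal of $\gamma$ must give mass $\pi_ir_i$ to class $i$, so that $\gamma$ defines a pattern in $\calP(\mu)$.
In this pattern one must have $KT=rm$ almost everywhere.
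Then $T$ solves \eqref{eq:FS}, so $T=\tau_\eps$ by Lemma~\ref{lem:FS}, and $\mathcal L=\int w(r)\tau_\eps\,d\pi$.
Hence either $V=-\infty$, or $V$ is attained by a pattern.

\paragraph{\it Step 3. Construction of $h$.}
Let $V'>V$ be real, and choose $(a,p)$ with $\max_X\mathcal L\le V'$.
Adding a multiple of $(r_1,\dots,r_N)$ to $a$ does not change $\mathcal L$, so we may assume $\sum_i\pi_ia_i=V'$.
Testing with $\gamma=\frac D2(\delta_{(x,y)}+\delta_{(y,x)})$ gives
\[
g(x,T(y))+g(y,T(x))\ge0\qquad\text{for all }x,y\in\Omega.
\]
If $s\in T(\Omega)$, let $h(s,t)=\min\{g(x,t):T(x)=s\}$, which is a minimum of at most $N$ affine functions of $t$.
Otherwise let $h(s,t)=\max_{\Omega\times[0,1]}|g|$.
Then $h\in\mathcal H$, and for $x=(i,m)$,
\[
w(r_i)T_i(m)+r_ih(T_i(m),m)\le w(r_i)T(x)+r_ig(x,m)=a_i.
\]
Therefore $W(h)\le V'$, and $\inf_{\mathcal H}W\le V$.
By Step~1 this excludes $V=-\infty$, and \eqref{eq:dual} follows.
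The last assertion of the theorem is a consequence of \eqref{eq:sqrt}.

\subsection{The explicit bound -- Proof of Theorem \ref{th:up}}

\paragraph{\it Step 1. The inequality.}
Put $f_b(r)=u(\sigma_b(r))-r\sigma_b(r)$, so that \eqref{eq:b} reads $\int f_b\,d\mu=0$.
We have $\partial_bf_b=b/(r+b)^2$ where $r+b>1$, and $f_b=0$ elsewhere.
Hence $b\mapsto\int f_b\,d\mu$ is continuous and strictly increasing on $[0,\infty)$.
It tends to $+\infty$, and at $b=0$ it equals $\int_{r>1}(\ln r-r+1)\,d\mu<0$.
This proves that $b$ exists and is unique.
We now drop the index $b$.

For any pattern, symmetry gives $\int u(\tau_0)\,d\pi=\int K\tau_0\,d\pi=\int r\tau_0\,d\pi$.
The concave function $t\mapsto(r+b)t-u(t)$ is maximal on $[0,1)$ at $t=\sigma(r)$. Thus
\[
bZ=\int\big[(r+b)\tau_0-u(\tau_0)\big]\,d\pi\le\int\big[(r+b)\sigma-u(\sigma)\big]\,d\mu=b\int\sigma\,d\mu.
\]

\paragraph{\it Step 2. Sign and size of $f$.}
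Assume now that $\mu$ is carried by $(0,2\ln2]$.
We have $f=\sigma\,(\Phi(\sigma)-r)$, which is nonnegative for $r\le1$.
For $r\ge1$ it has the sign of $\sigma(r)-z(r)$, hence that of $b-B(r)$, where
\[
B(r)=\frac1{1-z(r)}-r=\sum_{n\ge1}\frac n{n+1}\,z(r)^n
\]
increases from $0$ to $\infty$.
Let $r_0$ be the solution of $B(r_0)=b$.
Since $\int f\,d\mu=0$ and $\mu((1,\infty))>0$, we must have $r_0\le2\ln2$.
As $z(2\ln2)=1/2$, this gives $b\le2-2\ln2$.

The function $m(r)=u(\sigma(r))/r$ is nondecreasing on $(0,2\ln2]$.
Indeed, it vanishes for $r+b\le1$.
For $y=r+b\in(1,2]$ its derivative has the sign of $y-y\ln y-b$, which is at least $2-2\ln2-b\ge0$.
Put $t_0=\sigma(r_0)=m(r_0)$.
We obtain $\sigma\le m\le t_0$ for $r\le r_0$, and $t_0\le m\le\sigma$ for $r_0\le r\le2\ln2$.
Since $f=r(m-\sigma)$, it follows that
\begin{equation}\label{eq:cap}
|f(r)|\le r\,|\sigma(r)-t_0|,\qquad\text{and}\qquad f(r)>0>f(r')\ \Longrightarrow\ \sigma(r)<t_0<\sigma(r').
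\end{equation}

\paragraph{\it Step 3. Construction of the optimal pattern.}
Let $A=\int f_+\,d\mu=\int f_-\,d\mu$, and define
\[
\gamma_0(dr,dr')=\frac{f_+(r)f_-(r')+f_-(r)f_+(r')}{A\,|\sigma(r)-\sigma(r')|}\,\mu(dr)\mu(dr'),
\]
with the density equal to $0$ where the numerator vanishes.
By \eqref{eq:cap}, the marginal of $\gamma_0$ is at most $r\mu$.
We put the missing mass on the diagonal and obtain a simple pattern.
The diagonal does not contribute to $K\sigma-r\sigma$, which therefore equals $f_+-f_-=f$.
So $K\sigma=u(\sigma)$, whence $\tau_0\ge\sigma$ and $Z\ge\int\sigma\,d\mu$.
This completes the proof of Theorem~\ref{th:up}.

\section{Examples: explicit optimal patterns}\label{sec:ex}

Section~\ref{sec:hub} gives a condition under which $\Rmin$ is the root of a scalar equation.
It is applied to power laws in Section~\ref{sec:power}.
Section~\ref{sec:split} discusses classes that may not be divided.

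\subsection{Populations with few highly active individuals}\label{sec:hub}

Assume that $\mu$ has bounded support and is not a Dirac mass.
Let $R$ be the unique positive root of
\begin{equation}\label{eq:hub}
\int_{r>R}r\Big(\frac rR-1\Big)\,d\mu=\int(R-r)_+\,d\mu,
\end{equation}
and let $A>0$ be the common value of the two sides.

\begin{lemma}\label{lem:hub}
We have $\Rmin(\mu)\ge R$. Equality holds if
\begin{equation}\label{eq:hubcap}
\frac{R-r}{A}\int_{r'>R}r'\,d\mu(r')\le r\qquad\text{for $\mu$-a.e. }r.
\end{equation}
\end{lemma}

\begin{proof}
Let $v=\max(1,r/R)$.
In any pattern $v(x)v(y)\ge v(x)+v(y)-1$, so that
\[
\iint v(x)v(y)\,d\gamma\ge\int r(2v-1)\,d\pi=R\int v^2\,d\pi,
\]
where the equality is \eqref{eq:hub}.
Hence $\calR_0\ge R$.

Under \eqref{eq:hubcap}, the symmetric measure
\[
A^{-1}\big[r\mathbf 1_{r>R}\,(R-r')_++r'\mathbf 1_{r'>R}\,(R-r)_+\big]\,\mu(dr)\mu(dr')
\]
has marginal at most $r\mu$, with equality on $\{r>R\}$.
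We complete it on the diagonal.
For $r>R$ we find $Kv=r=Rv$.
For $r\le R$, \eqref{eq:hub} gives $Kv=r+(R-r)=Rv$.
By \eqref{eq:schur}, this pattern has $\calR_0\le R$.
\end{proof}

For the four classes at the end of Section~\ref{sec:main}, equation \eqref{eq:hub} reads $13R^2-24R-144=0$.
Condition \eqref{eq:hubcap} reads $12(R-2)\le2(13R-36)$, and it is satisfied.
This gives the value announced there.

\subsection{Power laws with infinite variance}\label{sec:power}

Let $\mu((r,\infty))=(\delta/r)^a$ for $r\ge\delta$, where $1<a<2$ and the small parameter $\delta$ is proportional to the transmission probability.
Define $r_*>1$ by
\[
\int_1^{r_*}r(r-1)\,d\mu=\int_\delta^1(1-r)\,d\mu.
\]
As $\delta\to0$, the right-hand side tends to $1$, so $r_*\to\infty$ and $\frac a{2-a}\delta^ar_*^{2-a}\to1$.

For the restriction of $\mu$ to $[\delta,r_*]$, the root of \eqref{eq:hub} is $R=1$.
Condition \eqref{eq:hubcap} holds for small $\delta$, because its left-hand side is at most a constant times $\delta^a$, while $r\ge\delta$.
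A larger cut-off gives $R>1$.
By Lemma~\ref{lem:hub} we thus have $q(\alpha_*)=r_*$, and Theorem~\ref{th:Z} yields
\[
\Zmin(\mu)=\int_{r_*}^\infty z\,d\mu\ \sim\ \Big(\frac{a\,\delta^2}{2-a}\Big)^{a/(2-a)}\qquad\text{as }\delta\to0.
\]
This is a sharp quantitative form of the absence of threshold found in Ref.~\cite{BPV}.

In the other direction, every pattern satisfies $\tau_0\le\min(1,r)$, and therefore
\[
Z\le\int u(\tau_0)\,d\pi=\int r\tau_0\,d\pi\le\int r\min(1,r)\,d\mu=O(\delta^a).
\]
The segregated pattern attains this order.
The extreme orders of the final size are thus $\delta^{2a/(2-a)}$ and $\delta^a$.
For comparison, uncorrelated networks give $\delta^{1/(2-a)}$, see Ref.~\cite{CbAH}.

\subsection{Classes that may not be divided}\label{sec:split}

Let $\mu=\frac23\delta_{1/2}+\frac13\delta_2$.
The potential $\varphi(\xi)=\xi-\frac12$ on $[1,2]$ has $c(1/2)=-1/2$ and $c(2)=2$.
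With $\lambda=z(2)/2$, inequality \eqref{eq:family} gives $Z\ge z(2)/6$.
Equality holds when half of the active class exchanges all its contacts with the less active class, and the other half is segregated.
Indeed, the first community is then bipartite, with $\calR_0=\sqrt{2\cdot\frac12}=1$.

Suppose now that the active class consists of groups of prescribed sizes, and that the only types allowed are these groups and the less active class.
If such a pattern has $Z=z(2)/6$, letting $\eps\to0$ in the proof of \eqref{eq:family} shows that every type satisfies \eqref{eq:point} with equality.
By Lemma~\ref{lem:point}, the attack rate is $0$ in the less active class, and it is $0$ or $z(2)$ in each group.
So the value $\Zmin$ is attained if and only if some of the groups make up exactly half of the active class.
This is the Partition problem \cite{Karp}, and it is therefore NP-hard to decide whether the minimum can be reached without dividing a prescribed class.

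\section{Conclusion}

We have found the extreme values of the basic reproduction number, and the minimum of the final size, over all reciprocal mixing patterns with a given distribution of contact rates.
The proof for the final size combines the dual variables of a rearrangement problem with a weighted Schur test at the final state.

That proof uses only that $\Phi$ is a smooth increasing convex bijection from $[0,1)$ onto $[1,\infty)$ and that $1/\Phi$ is concave.
It therefore also applies to $\Phi(t)=1/(1-t)$, which corresponds to the endemic equilibrium of the SIS model.
The smallest endemic prevalence is given by \eqref{eq:Zmin} with $z(r)=(1-1/r)_+$.

Some questions are left open.
When contact rates exceed $2\ln2$, we have no closed form for the largest final size.
When classes may not be divided, our bounds on the final size remain valid but need not be attained.
Finally, prescribed column sums have been treated only for $\calR_0$.

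\appendix
\section{Proof of Lemma \ref{lem:exist}}\label{app}

Here $D$ and $\varrho$ refer to $\mu_\alpha$.
By assumption there is a bounded nondecreasing $\xi\ge0$ such that
\begin{equation}\label{eq:strict}
\int_0^D\xi(s)\xi(D-s)\,ds>\int_0^D\frac{\xi(s)^2}{\varrho(s)}\,ds.
\end{equation}
Since $\int_0^Dds/\varrho=\alpha$ is finite, both sides are continuous under bounded almost everywhere convergence.
We extend $\xi$ by constants, mollify it, and add a small multiple of $1+s$.
In this way we may assume that $\xi$ is smooth and positive on $[0,D]$, with positive derivative.
By homogeneity we may also assume $\xi(D/2)=1$.

On $J=\xi([0,D])$, define $\varphi$ by
\[
\varphi(1)=\tfrac12,\qquad\varphi'(\xi(s))=\xi(D-s).
\]
Its derivative decreases, so $\varphi$ is concave.
Moreover,
\begin{equation}\label{eq:pair}
\varphi(\xi(s))+\varphi(\xi(D-s))=\xi(s)\,\xi(D-s),
\end{equation}
because both sides have the same derivative and agree at $s=D/2$.
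For $\zeta\in J$, the tangent line of $\varphi$ at $\xi(D-s)$ and \eqref{eq:pair} give
\[
\varphi(\zeta)\le\varphi(\xi(D-s))+\xi(s)\big(\zeta-\xi(D-s)\big)=\zeta\,\xi(s)-\varphi(\xi(s)).
\]
Hence $\varphi$ is a potential.
Finally, by \eqref{eq:pair} and \eqref{eq:strict},
\[
\int c\,d\mu_\alpha=\int_0^D\frac{c(\varrho)}{\varrho}\,ds\ge\int_0^D\Big(2\varphi(\xi)-\frac{\xi^2}{\varrho}\Big)\,ds
=\int_0^D\xi(s)\xi(D-s)\,ds-\int_0^D\frac{\xi^2}{\varrho}\,ds>0.
\]

\end{document}
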